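\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uG}{\mathfrak{u}}
\newcommand{\pG}{\mathfrak{p}}
\newcommand{\kG}{\mathfrak{k}}
\newcommand{\sG}{\mathfrak{s}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ser}[1]{\Q\langle\!\langle #1\rangle\!\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{conj}{Conjecture}

\title{Torsors and dimension bounds for multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.} {\footnotesize On majore en tout poids la
dimension de l'espace des valeurs $T$ multiples de Kaneko et Tsumura. La
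borne est donn\'ee par une s\'erie explicite et co\"{\i}ncide avec toutes
les valeurs de leur table num\'erique.}

\medskip
\noindent{\bf Abstract.} {\footnotesize Kaneko and Tsumura found
numerically that their multiple $T$-values span spaces of dimensions
$1$, $0$, $1$, $1$, $2$, $2$, $4$, $5$, $9$, $10$, $19$, $23$, $42$, $49$,
$91$, $110$, and left open the law of this sequence. We give a generating
series, defined by a quadratic functional equation, which begins with these
sixteen numbers, and we prove that it bounds the dimension in every weight.
We also show that the motivic $T$-values form a polynomial algebra, and we
obtain similar bounds for two families of level four. One of these refutes
a conjectured dimension in weight 11. The reverse inequalities are not
proved.}

\section{Abridged version}

Let $\TC_k$ be the $\Q$-vector space spanned by the {\em multiple
$T$-values}
\[
T(k_1,\ldots,k_r)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_j\equiv j \bmod 2}}
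\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},\qquad k_j\geq1,\ k_r\geq 2,
\]
of weight $k_1+\cdots+k_r=k$. These numbers satisfy the same shuffle and
duality relations as the multiple zeta values. Kaneko and Tsumura
\cite{KT} raised the question of the dimension of $\TC_k$, and their
numerical experiments gave the sequence quoted in the abstract. They noticed
that it follows the Fibonacci rule in even weight, and found no rule in odd
weight. They also conjectured that $\TC_k$ contains all multiple zeta values
of weight $k$.

Even as an upper bound, their table was accessible only in low weight. It is
derived in \cite{KT} from explicit relations for $k\leq5$, and for $k=6,7$
from two further identities which have been proved since
(\cite{Mur,Ber}). The $T$-values are combinations of alternating Euler sums,
so the theorem of Deligne and Goncharov \cite{DG} bounds $\dim\TC_k$ by a
Fibonacci number. As far as we know, no bound of smaller exponential order
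was available. The recent motivic work \cite{XZ2,XZ3} deals with a different
question, namely which individual values descend to a lower level.

We prove that $\dim\TC_k\leq d_k$ for all $k$, where
\[
\sum_{k\geq0}d_kt^k=\frac{1-t/w(t)}{1-t-t^2}
\]
and $w$ is the power series with constant term 1 such that
\[
w(t)^2=t^2+\frac{(1+t^2)(1-3t^2+t^4)}{(1-t^2)(1-t^2-t^4)}\,
\bigl(w(t^2)-t^2\bigr).
\]
The numbers $d_0,\ldots,d_{15}$ are exactly those of Kaneko and Tsumura. The
series $w$ is even, which accounts for the Fibonacci rule, and
$d_k=O(1.52^k)$. This is the counterpart for $T$-values of the bound of
Terasoma \cite{Ter} and Deligne--Goncharov in Zagier's dimension conjecture.
It settles the upper-bound half of the problem. We do not prove the other
half. For the real numbers that is a question of transcendence, and for
their motivic versions we only reduce it to the equality of two Lie
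algebras.

Two families of level four yield to the same argument. For the
$\wt T$-values of \cite{KT4}, our bound equals the conjectured dimension up
to weight 10. In weight 11 it is 160, so the conjectured value 162 is false.
For the alternating $T$-values, it gives the upper bound in the tribonacci
conjecture of Xu and Zhao \cite{XZ} up to weight 8.

The method comes from Racinet's study of the double shuffle torsor
\cite{Rac}. One puts the numbers into a non-commutative generating series,
lets a pro-unipotent group act on it through the tangential operators
$s_\psi$, passes to a quotient by a subspace stable under these operators,
and returns from the Lie algebra to the group by successive approximations.
The difficulty here is that the subspace attached to the $T$-values is not
stable under the motivic Galois group. We show that it is stable under a
large Lie subalgebra $\pG$, generated by the centraliser of complex
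conjugation and the element dual to $\log2$. An ideal $\kG$ of $\pG$ then
fixes all the $T$-values, and $d_k$ counts the invariants of $\kG$.

Sections \ref{sec_T} and \ref{sec_MT} set up the generating series and the
group action, and the results are stated in section \ref{sec_main}. We
compute the size of $\kG$ in section \ref{sec_pk} and its action in section
\ref{sec_tang}. The proofs are completed in section \ref{sec_approx}.

\section{Credits}

The operators $s_\psi$, their use on a quotient, and the deduction of
polynomiality from a torsor structure are taken from \cite{Rac}. The motivic
input is that of \cite{DG}, and the model for motivic values in section
\ref{sec_main} is Brown's \cite{Br}. Invariants of normal subgroups of the
motivic Galois group were studied by Glanois \cite{Gl}; our subgroups are
not normal. A motivic treatment of the $\wt T$-values is found in \cite{Ot}.
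The count in section \ref{sec_pk} resembles the one made by McLachlan and
Murua \cite{MM} for the Lie algebra generated by a kinetic and a potential
energy.

\section{Conventions, notations}

The level $N$ is 2 or 4, and is left out of the notation when this causes no
confusion. Put $S=\{0,\infty\}\cup\mu_N$. Let $A_N$ be the algebra of
non-commutative series over $\Q$ in the letters $e_0$ and $e_\sigma$,
$\sigma\in\mu_N$, each of weight 1. Define $e_\infty$ by
$\sum_{p\in S}e_p=0$. A permutation $\gamma$ of $S$ acts on $A_N$ by the
automorphism $e_p\mapsto e_{\gamma p}$. We write $h_z$ for the operator
which multiplies the words of weight $n$ by $z^n$. Ideals of $A_N$ are
two-sided and closed, and derivations are continuous. A {\em form of weight
$k$} is a $\Q$-linear form on the component of weight $k$ of $A_N$. We apply
such forms to series with coefficients in any $\Q$-algebra.

Graded vector spaces have finite-dimensional components. For such a space
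$E$ in positive weights, we write
\[
\Sigma(E)=\prod_{n\geq1}(1-t^n)^{-\dim E_n}
\]
for the Hilbert series of its symmetric algebra. If $E$ is a Lie algebra,
free on a graded space with Hilbert series $v$, then $\Sigma(E)=1/(1-v)$ by
the Poincar\'e--Birkhoff--Witt theorem. We shall use the theorem of Shirshov
and Witt in its graded form (\cite[ch.~2]{Reu}): a graded subalgebra $\pG$
of a free graded Lie algebra is free on any graded complement of $[\pG,\pG]$
in $\pG$.

\section{The $T$-values and their generating series}\label{sec_T}

Consider the differential forms
\[
\Omega_0=\frac{dx}{x},\qquad\Omega_+=\frac{2\,dx}{1-x^2},\qquad
\Omega_-=\frac{2\,dx}{1+x^2}.
\]
An iterated integral
$\int_{1>x_1>\cdots>x_k>0}\Omega_{\epsilon_1}(x_1)\cdots\Omega_{\epsilon_k}(x_k)$
converges when $\epsilon_1\neq+$ and $\epsilon_k\neq0$. The convergent
integrals of weight $k$ span over $\Q$
\begin{itemize}
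\item the space $\TC_k$, if one uses $\Omega_0$ and $\Omega_+$ (\cite{KT});
\item the space $\wt\TC_k$ of multiple $\wt T$-values, if one uses
$\Omega_0$ and $\Omega_-$ (\cite{KT4});
\item the space $\TC^\alt_k$ of alternating multiple $T$-values, if one uses
all three forms (\cite{XZ}).
\end{itemize}

Let $\Phi$ be the group-like series in which $e_{p_1}\cdots e_{p_k}$ has
coefficient
\[
\int_{1>x_1>\cdots>x_k>0}\frac{dx_1}{x_1-p_1}\cdots\frac{dx_k}{x_k-p_k},
\]
regularised so that $e_0$ and $e_1$ have coefficient zero.

\begin{defi}
Let $I_N$ be the ideal of $A_N$ generated by the $e_\sigma+e_{-\sigma}$,
$\sigma\in\mu_N$, and put $M_N=I_N+e_1A_N$. Let $\wt M$ be the ideal of
$A_4$ generated by $e_1$, $e_{-1}$ and $e_i+e_{-i}$.
\end{defi}

The ideal $I_N$ contains $e_0+e_\infty$. We have $A_2/I_2=\ser{a,b}$ and
$A_4/I_4=\ser{a,b,b'}$, where $a,b,b'$ are the classes of $e_0,e_1,e_i$.
Modulo $I_N$, the series $\Phi$ is the generating series of the iterated
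integrals of $\Omega_0$, $-\Omega_+$ and, if $N=4$, $i\Omega_-$. Convergent
words do not begin with $b$. This gives the following statement.

\begin{prop}\label{prop_forms}
Up to a power of $i$, each integral spanning $\TC_k$, $\TC_k^\alt$ or
$\wt\TC_k$ is equal to $\lambda(\Phi)$, where $\lambda$ is a form of weight
$k$ vanishing on $M_2$, $M_4$ or $\wt M$ respectively.
\end{prop}

\section{The motivic group and its infinitesimal structure}\label{sec_MT}

Let $U_N$ be the unipotent radical of the fundamental group of the category
of mixed Tate motives over $\Z[\mu_N,1/2]$, for the canonical fibre functor.
Let $\uG_N$ be its graded Lie algebra. The group $U_N$ acts on the de Rham
groupoid of paths in $\mathbb{P}^1\setminus S$ between the standard
tangential base points at the points of $S$. For $\psi\in\uG_N$, let
$\psi_{pq}\in A_N$ be the result of applying $\psi$ to the canonical path
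from $q$ to $p$. We use the following facts from \cite[\S\S2, 4, 5]{DG}; see
also \cite{De,Gl}.

\begin{enumerate}
\item[(M1)] The Lie algebra $\uG_N$ is free on a graded space with Hilbert
series
\[
v_2=\frac{t}{1-t^2}\quad(N=2),\qquad v_4=\frac{t}{1-t}\quad(N=4).
\]

\item[(M2)] If $\psi$ has weight $n$, then $\psi_{pq}$ is a Lie polynomial
of weight $n$, depending linearly on $\psi$. One has
\[
\psi_{pq}+\psi_{qr}=\psi_{pr},\qquad
\gamma(\psi_{pq})=\psi_{\gamma p,\gamma q}
\]
for every $\gamma$ in the dihedral group generated by $x\mapsto1/x$ and the
rotations $\rho_\sigma:x\mapsto\sigma x$, $\sigma\in\mu_N$. In particular
$\psi_{qp}=-\psi_{pq}$.

\item[(M3)] The actions of $\psi$ on the loops at 0 and on the paths from 0
to 1 are the derivation $d_\psi$ and the operator $s_\psi$ of $A_N$ given by
\[
d_\psi(e_0)=0,\qquad d_\psi(e_\sigma)=[e_\sigma,\psi_{\sigma0}],\qquad
s_\psi(\varphi)=\psi_{10}\,\varphi+d_\psi(\varphi).
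\]
Both $\psi\mapsto d_\psi$ and $\psi\mapsto s_\psi$ are morphisms of Lie
algebras.

\item[(M4)] The component of weight 1 of $\uG_N$ is spanned by the element
$\xi$ dual to $\log2$. With a suitable normalisation, the coefficient of
$e_\tau$ in $\xi_{\sigma0}$, for $\tau\in\mu_N\setminus\{\sigma\}$, is the
2-adic valuation of $\sigma-\tau$:
\[
\xi_{\sigma0}=e_{-\sigma}\quad(N=2),\qquad
\xi_{\sigma0}=e_{-\sigma}+\tfrac12(e_{i\sigma}+e_{-i\sigma})\quad(N=4).
\]

\item[(M5)] Complex conjugation $c$ of $\Q(\mu_N)$ induces a graded
involution $\psi\mapsto\psi^c$ of $\uG_N$, the identity if $N=2$, such that
$c(\psi_{pq})=(\psi^c)_{\bar p\bar q}$. It acts by $(-1)^{n-1}$ in weight
$n$ of $\uG_N/[\uG_N,\uG_N]$, this space being dual to
$K_{2n-1}(\Z[\mu_N,1/2])\otimes\Q$.

\item[(M6)] Extension of scalars gives a graded surjection
$\varpi:\uG_4\to\uG_2$. If $\pr:A_4\to A_2$ is the morphism which kills
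$e_i$ and $e_{-i}$, then $\pr(\psi_{pq})=(\varpi\psi)_{pq}$ for
$p,q\in\{0,\infty,1,-1\}$.

\item[(M7)] There are $g_0\in U_N(\C)$ and a group-like series $\Psi$ with
rational coefficients such that $\Phi=g_0\cdot h_{2\pi i}(\Psi)$. If $N=2$,
one can take $\Psi$ with no terms of odd weight (\cite[2.12]{DG}; compare
\cite[\S2]{Br}).
\end{enumerate}

In (M7), an element $\exp\psi$ of $U_N$ acts by $\exp(s_\psi)$. In the
notation of \cite{Rac}, this is left translation in the group
$\mathrm{MT}(\mu_N)$.

\section{Statement of the main result}\label{sec_main}

Let $w_N$ be the power series with constant term 1 satisfying
\begin{equation}\label{eq_w}
w_N(t)^2-t^2=\frac{1-v_N(t)^2}{1-v_N(t^2)}\,\bigl(w_N(t^2)-t^2\bigr).
\end{equation}
This equation determines the coefficients of $w_N$ recursively, and $w_2$ is
the series $w$ of section 1. Put
\[
G(t)=\frac{1-v_4(t)}{1-v_2(t)}\,\bigl(w_2(t)-t\bigr),
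\]
and define three sequences by
\begin{gather*}
\sum_k d_kt^k=\frac{1-t/w_2(t)}{1-t-t^2},\qquad
\sum_k d^\alt_kt^k=\frac{1-t/w_4(t)}{1-2t},\\
\sum_k\wt d_kt^k=\frac{1}{1-2t}\cdot\frac{2G(t)}{G(t)+G(-t)}.
\end{gather*}

\begin{theo}\label{theo_bound}
For every $k\geq0$,
\[
\dim_\Q\TC_k\leq d_k,\qquad\dim_\Q\TC^\alt_k\leq d^\alt_k,\qquad
\dim_\Q\wt\TC_k\leq\wt d_k.
\]
\end{theo}

In comparison, the bounds of \cite[5.25]{DG} for all the coefficients of
$\Phi$ have generating series $1/(1-t-t^2)$ at level 2 and $1/(1-2t)$ at
level 4.

Take now $N=2$. For a form $\lambda$ of weight $k$, put
\begin{equation}\label{eq_f}
f_\lambda(g,z)=\lambda\bigl(g\cdot h_z(\Psi)\bigr).
\end{equation}
This is an element of weight $k$ of $\mathcal{O}(U_2)[z^2]$, where $z$ has
weight 1. It is the motivic version of the number
$\lambda(\Phi)=f_\lambda(g_0,2\pi i)$. Let
$\TC^{\mathfrak m}=\bigoplus_k\TC_k^{\mathfrak m}$ be the span of the
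$f_\lambda$ with $\lambda$ vanishing on $M_2$. It is an algebra, because the
words in $a,b$ which do not begin with $b$ are closed under the shuffle
product. Shuffle regularisation removes the final letters $a$ of such words,
so evaluation at $(g_0,2\pi i)$ maps $\TC_k^{\mathfrak m}$ onto $\TC_k$.

\begin{theo}\label{theo_poly}
Let $\kG'$ be the graded Lie subalgebra of all $\psi\in\uG_2$ such that
$s_\psi(A_2)\subset M_2$. Then $\TC^{\mathfrak m}$ is the ring of all
elements of $\mathcal{O}(U_2)[z^2]$ which are invariant under left
translation by $\exp\kG'$. It is a polynomial algebra on $z^2$ and
$\dim(\uG_2/\kG')_n$ further generators in each weight $n$. Moreover
$\dim\TC_k^{\mathfrak m}\leq d_k$.
\end{theo}

The bound $d_k$ comes from an explicit subalgebra $\kG_2$ of $\kG'$, defined
in the next section. The agreement with the numerical data suggests that
nothing has been lost.

\begin{conj}
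One has $\kG'=\kG_2$. Equivalently, $\dim\TC_k^{\mathfrak m}=d_k$ for all
$k$.
\end{conj}

\section{The subalgebras $\pG$ and $\kG$}\label{sec_pk}

Let $\theta$ be the involution of $\uG_N$ equal to
$\psi\mapsto(-1)^n\psi^c$ in weight $n$, and let $\uG_N^+$ be its fixed
subalgebra. By (M5), $\theta$ acts by $-1$ on $\uG_N/[\uG_N,\uG_N]$. For
$N=2$, the algebra $\uG_2^+$ is simply the part of even weight.

\begin{defi}
Let $\pG_N$ be the subalgebra of $\uG_N$ generated by $\uG_N^+$ and $\xi$,
and let $\kG_N$ be the ideal of $\pG_N$ generated by $\xi$. Put
$\wt\pG=\varpi^{-1}(\pG_2)$, and let $\wt\kG$ be the ideal of $\wt\pG$
generated by its homogeneous elements of odd weight.
\end{defi}

\begin{prop}\label{prop_count}
The Lie algebra $\pG_N$ is free on $\xi$ and a graded subspace $W$ of
$\uG_N^+$ with Hilbert series $1-w_N$. One has
\[
\Sigma(\uG_N/\pG_N)=\frac{w_N-t}{1-v_N},\qquad
\Sigma(\uG_N/\kG_N)=\frac{1-t/w_N}{1-v_N}.
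\]
\end{prop}

\begin{proof}
The subalgebra $\pG$ is graded and stable under $\theta$. The space
$\pG/[\pG,\pG]$ is spanned by the class of $\xi$ and the image of $\uG^+$.
The class of $\xi$ is non-zero since it has weight 1, and
$\theta\xi=-\xi$. By the Shirshov--Witt theorem, $\pG$ is therefore free on
$\Q\xi\oplus W$ for some graded subspace $W$ of $\uG^+$. Write $1-w$ for the
Hilbert series of $W$. We must show that $w$ satisfies (\ref{eq_w}).

The Poincar\'e--Birkhoff--Witt theorem gives an isomorphism of graded spaces
\[
\mathcal{U}(\uG)\simeq\mathcal{U}(\pG)\otimes\mathrm{Sym}(\uG/\pG).
\]
It can be chosen compatible with $\theta$, by taking a $\theta$-stable
complement of $\pG$. We compute the graded traces of the identity and of
$\theta$ on both sides.

The free generators of $\uG$ can be chosen in the $(-1)$-eigenspace of
$\theta$, so the two traces on $\mathcal{U}(\uG)$ are $1/(1-v)$ and
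$1/(1+v)$. On $\mathcal{U}(\pG)$ they are $1/(w-t)$ and $1/(w+t)$. Since
$\pG$ contains $\uG^+$, the involution acts by $-1$ on $\uG/\pG$. With
$r_n=\dim(\uG/\pG)_n$, the traces on $\mathrm{Sym}(\uG/\pG)$ are thus
\[
F_+=\prod_n(1-t^n)^{-r_n}\qquad\text{and}\qquad F_-=\prod_n(1+t^n)^{-r_n}.
\]
We obtain
\[
w-t=(1-v)F_+,\qquad w+t=(1+v)F_-.
\]
The first equality is the formula for $\Sigma(\uG/\pG)$. Multiplying the two
and using $F_+(t)F_-(t)=F_+(t^2)$ gives (\ref{eq_w}). Finally, $\pG/\kG$ is
the free Lie algebra on $W$, so
$\Sigma(\uG/\kG)=\Sigma(\uG/\pG)\,\Sigma(\pG/\kG)=F_+/w$.
\end{proof}

For $N=2$, the space $W$ lies in even weights. Hence $w_2$ is even, and
\begin{equation}\label{eq_odd}
\text{every homogeneous element of odd weight of $\pG_2$ lies in $\kG_2$.}
\end{equation}

\begin{prop}\label{prop_count4}
One has
\[
\Sigma(\uG_4/\wt\kG)=\frac{1}{1-v_4}\cdot\frac{2G(t)}{G(t)+G(-t)}.
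\]
\end{prop}

\begin{proof}
The map $\varpi$ identifies $\uG_4/\wt\pG$ with $\uG_2/\pG_2$, so
$\Sigma(\uG_4/\wt\pG)=G/(1-v_4)$ and $\Sigma(\wt\pG)=1/G$. Thus $\wt\pG$ is
free on a graded space with Hilbert series $1-G$. The ideal $\wt\kG$ is
generated by the free generators of odd weight. The quotient
$\wt\pG/\wt\kG$ is free on those of even weight, so
$\Sigma(\wt\pG/\wt\kG)=2/(G(t)+G(-t))$.
\end{proof}

\section{Tangent action}\label{sec_tang}

We now show that $\kG_2$, $\kG_4$ and $\wt\kG$ act trivially on the three
quotients of section \ref{sec_T}. The following remark reduces this to a
check on generators.

\begin{lemm}\label{lemm_ideal}
Let $M$ be a subspace of $A_N$, and let $\pG$ be a subalgebra of $\uG_N$
such that $s_\chi(M)\subset M$ for all $\chi\in\pG$. Then the $\psi\in\pG$
with $s_\psi(A_N)\subset M$ form an ideal of $\pG$.
\end{lemm}

\begin{proof}
For such $\chi$ and $\psi$, one has
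$s_{[\chi,\psi]}(A_N)\subset s_\chi(M)+s_\psi(A_N)\subset M$.
\end{proof}

\begin{prop}\label{prop_stab}
One has $d_\xi(A_N)\subset I_N$, and $d_\psi(I_N)\subset I_N$ for every
$\psi\in\pG_N$.
\end{prop}

\begin{proof}
Congruences are modulo $I_N$. By (M4), $\xi_{\sigma0}\equiv-e_\sigma$. Hence
$d_\xi(e_\sigma)\equiv0$ for all $\sigma$, which proves the first claim.

The $\psi$ such that $d_\psi$ preserves $I_N$ form a subalgebra, so it
remains to treat $\psi\in\uG_N^+$. Consider the antipodal permutation
$p\mapsto p^*=-1/\bar p$ of $S$. It exchanges $0$ with $\infty$, and
$\sigma$ with $-\sigma$. Let $\iota$ be the automorphism of $A_N$ given by
$\iota(e_p)=-e_{p^*}$. Since $\iota(e_p)\equiv e_p$ for all $p$, we have
$\iota(\varphi)\equiv\varphi$ for every $\varphi\in A_N$.

On the other hand $\iota=\alpha\circ c\circ h_{-1}$, where $\alpha(x)=-1/x$
belongs to the dihedral group. By (M2) and (M5),
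\[
\iota(\psi_{pq})=(\theta\psi)_{p^*q^*}\qquad(\psi\in\uG_N).
\]
If $\theta\psi=\psi$, it follows that
\[
\psi_{\sigma,-\sigma}\equiv\iota(\psi_{\sigma,-\sigma})
=\psi_{-\sigma,\sigma}=-\psi_{\sigma,-\sigma},
\]
so that $\psi_{\sigma,-\sigma}\equiv0$. Therefore
\[
d_\psi(e_\sigma+e_{-\sigma})
=[e_\sigma,\psi_{\sigma0}]+[e_{-\sigma},\psi_{-\sigma,0}]
\equiv[e_\sigma,\psi_{\sigma0}-\psi_{-\sigma,0}]
=[e_\sigma,\psi_{\sigma,-\sigma}]\equiv0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop_triv}
For every $\psi\in\kG_N$, one has $s_\psi(A_N)\subset M_N$. In particular
$\kG_2\subset\kG'$.
\end{prop}

\begin{proof}
For all $\psi\in\uG_N$ and $\varphi\in A_N$,
\[
s_\psi(e_1\varphi)=\psi_{10}e_1\varphi+[e_1,\psi_{10}]\varphi
+e_1d_\psi(\varphi)=e_1s_\psi(\varphi).
\]
Together with Proposition \ref{prop_stab}, this shows that $M_N$ is stable
under $s_\psi$ for $\psi\in\pG_N$. Moreover
$s_\xi(\varphi)\equiv-e_1\varphi$ modulo $I_N$, so $s_\xi(A_N)\subset M_N$.
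Lemma \ref{lemm_ideal} applies.
\end{proof}

The next lemma serves both for the $\wt T$-values and for Theorem
\ref{theo_poly}.

\begin{lemm}\label{lemm_test}
Let $\eta\in\uG_2$ be homogeneous of weight at least 2, with
$\eta_{10}\in M_2$. Then $\eta_{10}$, $\eta_{-1,0}$ and $\eta_{\infty0}$ lie
in $I_2$, and both $d_\eta$ and $s_\eta$ map $A_2$ into $I_2$.
\end{lemm}

\begin{proof}
The class of $\eta_{10}$ in $\ser{a,b}$ is a homogeneous Lie polynomial all
of whose words begin with $b$. For the lexicographic order with $a<b$, the
smallest word of a non-zero homogeneous Lie polynomial is a Lyndon word
(\cite[ch.~5]{Reu}). A Lyndon word of length at least 2 begins with $a$.
Hence $\eta_{10}\in I_2$.

The dihedral group preserves $I_2$. Applying $x\mapsto-x$ and $x\mapsto1/x$,
we find that $\eta_{-1,0}$ and $\eta_{1\infty}$ lie in $I_2$. So does
$\eta_{\infty0}=\eta_{10}-\eta_{1\infty}$. The last claim follows from the
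formulas of (M3).
\end{proof}

\begin{prop}\label{prop_triv4}
For every $\psi\in\wt\kG$, one has $s_\psi(A_4)\subset\wt M$.
\end{prop}

\begin{proof}
The rotation $\rho_i$ maps $\wt M$ onto $J=\pr^{-1}(I_2)$, the ideal
generated by $e_i$, $e_{-i}$ and $e_1+e_{-1}$. By (M2), it commutes with
$d_\psi$ and transforms $s_\psi$ into the operator
\[
\varphi\longmapsto\psi_{i0}\,\varphi+d_\psi(\varphi).
\]
By (M6), $\pr\circ d_\psi=d_{\varpi\psi}\circ\pr$. Proposition
\ref{prop_stab} then shows that $d_\psi(J)\subset J$ for $\psi\in\wt\pG$, so
$\wt M$ is stable under $\wt\pG$. In view of Lemma \ref{lemm_ideal}, it is
enough to prove that
\[
\psi_{i0}\in J\qquad\text{and}\qquad d_\psi(A_4)\subset J
\]
when $\psi\in\wt\pG$ is homogeneous of odd weight $n$.

For $n=1$, we have $\xi_{i0}=e_{-i}+\frac12(e_{-1}+e_1)\in J$ and
$d_\xi(A_4)\subset I_4\subset J$.

Let $n\geq3$ and $\eta=\varpi\psi$. By (\ref{eq_odd}), $\eta$ lies in
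$\kG_2$, so $\eta_{10}=s_\eta(1)\in M_2$ by Proposition \ref{prop_triv}.
Lemma \ref{lemm_test} and (M6) give $d_\psi(A_4)\subset J$ and
$\psi_{\infty0}\in J$. The map $\alpha(x)=-1/x$ fixes $i$ and sends $0$ to
$\infty$, whence
\[
\alpha(\psi_{i0})=\psi_{i\infty}=\psi_{i0}-\psi_{\infty0}
\equiv\psi_{i0}\pmod J.
\]
But $\alpha(e_p)\equiv-e_p$ modulo $J$ for every letter $e_p$. As $n$ is
odd, we also have $\alpha(\psi_{i0})\equiv-\psi_{i0}$. Hence
$\psi_{i0}\in J$.
\end{proof}

\section{Successive approximations}\label{sec_approx}

Let $\kG$ be a graded subalgebra of $\uG_N$, and let $\sG$ be a graded
complement of $\kG$. Let $(y_j)$ be the coordinates on $\sG$ in a
homogeneous basis, each with the weight of its basis vector. Formula
(\ref{eq_f}) defines $f_\lambda$ at both levels.

\begin{prop}\label{prop_tors}
The map $(\kappa,y)\mapsto\exp(\kappa)\exp(y)$ is an isomorphism of schemes
from the product of the completions of $\kG$ and $\sG$ onto $U_N$. Thus
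$U_N$ is a trivial torsor under $\exp\kG$, and the ring of functions
invariant under left translation by $\exp\kG$ is $\Q[(y_j)]$.

Let $M$ be a closed graded subspace of $A_N$ with $s_\psi(A_N)\subset M$ for
all $\psi\in\kG$. If $\lambda$ is a form of weight $k$ vanishing on $M$,
then
\begin{equation}\label{eq_fy}
f_\lambda\bigl(\exp(\kappa)\exp(y),z\bigr)
=\lambda\bigl(\exp(s_y)(h_z\Psi)\bigr).
\end{equation}
This is a homogeneous polynomial of weight $k$, with rational coefficients,
in the $y_j$ and $z$. For $N=2$ it involves only even powers of $z$.
\end{prop}

\begin{proof}
By the Campbell--Hausdorff formula, the component of weight $n$ of
$\log(\exp\kappa\,\exp y)$ is $\kappa_n+y_n$ plus a Lie polynomial in the
components of lower weight. One can therefore solve for $\kappa_n$ and $y_n$
one weight at a time, uniquely and by polynomial formulas. This proves the
first part.

For every series $H$, the difference $\exp(s_\kappa)(H)-H$ lies in the image
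of $s_\kappa$, and is therefore killed by $\lambda$. This gives
(\ref{eq_fy}). The last assertions follow from the homogeneity of
$\psi\mapsto s_\psi$ and from (M7).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_bound}]
By Propositions \ref{prop_triv} and \ref{prop_triv4}, we may apply
Proposition \ref{prop_tors} to the three pairs
\[
(\kG,M)=(\kG_2,M_2),\quad(\kG_4,M_4),\quad(\wt\kG,\wt M).
\]
In each case, the $f_\lambda$ of weight $k$ lie in a $\Q$-vector space whose
dimension is the coefficient of $t^k$ in
\[
\frac{\Sigma(\uG_2/\kG)}{1-t^2}\quad(N=2),\qquad
\frac{\Sigma(\uG_4/\kG)}{1-t}\quad(N=4).
\]
We have $(1-t^2)(1-v_2)=1-t-t^2$ and $(1-t)(1-v_4)=1-2t$. By Propositions
\ref{prop_count} and \ref{prop_count4}, these dimensions are $d_k$,
$d_k^\alt$ and $\wt d_k$.

Evaluate at $(g_0,2\pi i)$. By Proposition \ref{prop_forms}, the integrals
of weight $k$ of each family lie in a $\Q(i)$-vector space of at most that
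dimension. They are real, and real numbers which are linearly independent
over $\Q$ remain so over $\Q(i)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_poly}]
The preceding proof gives $\dim\TC_k^{\mathfrak m}\leq d_k$. Apply now
Proposition \ref{prop_tors} to $(\kG',M_2)$. We obtain
$\TC^{\mathfrak m}\subset\Q[(y_j),z^2]$, and we must show that equality
holds.

The algebra $\kG'$ contains $\xi$, and $\uG_2$ is zero in weight 2. All the
$y_j$ thus have weight at least 3. The function $f_\lambda$ attached to the
word $ab$ is therefore a multiple of $z^2$. It is non-zero, since its value
at $(g_0,2\pi i)$ is $-T(2)$. Hence $z^2\in\TC^{\mathfrak m}$.

By Lemma \ref{lemm_test}, the linear map $y\mapsto y_{10}\bmod M_2$ is
injective on $\sG$. For each $j$, we can therefore choose a form
$\lambda_j$, of the same weight as $y_j$ and vanishing on $M_2$, such that
$\lambda_j(y_{10})=y_j$ for all $y\in\sG$. Since $s_y(1)=y_{10}$, formula
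(\ref{eq_fy}) reads
\[
f_{\lambda_j}=y_j+(\text{a polynomial in $z^2$ and coordinates of lower
weight}).
\]
By induction on the weight, every $y_j$ belongs to $\TC^{\mathfrak m}$.
\end{proof}

\section{Consequences and conclusion}

The patterns observed in \cite{KT} and \cite{KT4} hold for our bounds in all
weights. The series $t/w_2$ is odd, and so is
$2G(t)/(G(t)+G(-t))-1$. Hence
\[
d_k=d_{k-1}+d_{k-2}\qquad\text{and}\qquad\wt d_k=2\,\wt d_{k-1}
\qquad(k\geq2\text{ even}).
\]
In odd weight $k$, the defect $d_{k-1}+d_{k-2}-d_k$ (with $d_{-1}=0$) is the
coefficient of $t^k$ in $t/w_2$. Since $\Sigma(\kG_2)=1/(1-t/w_2)$, this is
the number of free generators of $\kG_2$ in weight $k$.

The bound has a smaller exponential order than the Fibonacci numbers.

\begin{prop}
One has $d_k=O(1.52^k)$.
\end{prop}

\begin{proof}
Write $w=w_2$, $D(t)=\sum d_kt^k$ and $t_1=(\sqrt5-1)/2$. The series $1-w$,
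$1/w$ and $D$ have non-negative coefficients, and those of $1/w$ and $D$ are
at most those of $1/(1-t-t^2)$. Hence $w$ converges for $|t|<t_1$, and
$0<w\leq1$ on $[0,t_1)$. Equation (\ref{eq_w}) reads $w^2=Q$, where
\[
Q(t)=t^2+R(t)\bigl(w(t^2)-t^2\bigr),\qquad
R(t)=\frac{(1+t^2)(1-3t^2+t^4)}{(1-t^2)(1-t^2-t^4)}.
\]
The function $Q$ is holomorphic for $|t|<\sqrt{t_1}$ and positive on
$[0,t_1)$. On $[t_1,\sqrt{t_1})$ we have $R\leq0$ and $w(t^2)\leq1$, so
\[
Q(t)\geq t^2+R(t)(1-t^2)=\frac{1-t^2-3t^4}{1-t^2-t^4}.
\]
The right side is positive for $t<t_2=\bigl((\sqrt{13}-1)/6\bigr)^{1/2}$.
Thus $w=\sqrt Q$ continues analytically along $[0,t_2)$ without vanishing.
So does $D$: we have $R(t_1)=0$, hence $w(t_1)=t_1$, which cancels the
simple pole at $t_1$. By Pringsheim's theorem, the radius of convergence of
$D$ is at least $t_2$, and $1/t_2<1.52$.
\end{proof}

The dimension problem also governs the conjecture of Kaneko and Tsumura on
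multiple zeta values.

\begin{prop}
Suppose that $\dim\TC_k^{\mathfrak m}=d_k$, which is the case if
$\dim\TC_k=d_k$. Then every multiple zeta value of weight $k$ belongs to
$\TC_k$.
\end{prop}

\begin{proof}
Let $M$ be the ideal of $A_2$ generated by $e_{-1}$. A multiple zeta value
of weight $k$ is equal to $\lambda(\Phi)$ for a form $\lambda$ of weight $k$
vanishing on $M$. By (M3) and (M4), $M$ is stable under every $s_\psi$, and
$s_\xi(A_2)\subset M$. Lemma \ref{lemm_ideal} gives $s_\psi(A_2)\subset M$
for all $\psi\in\kG_2$, so $f_\lambda$ is invariant under $\exp\kG_2$. The
invariants of weight $k$ form a space of dimension $d_k$ containing
$\TC_k^{\mathfrak m}$. By hypothesis the two spaces are equal.
\end{proof}

The conjecture of section \ref{sec_main} would therefore imply that the
$T$-values span all multiple zeta values. It remains open. By Theorem
\ref{theo_poly}, it is an algebraic statement about the action of $\uG_2$,
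and involves no transcendence.

\section{Tables of dimensions}

Our bounds are obtained from the following expansions.
\begin{align*}
w_2&=1-t^4-t^6-3t^8-4t^{10}-8t^{12}-13t^{14}-26t^{16}-\cdots\\
t/w_2&=t+t^5+t^7+4t^9+6t^{11}+16t^{13}+30t^{15}+72t^{17}+\cdots\\
w_4&=1-t^3-t^4-2t^5-3t^6-5t^7-7t^8-12t^9-18t^{10}-\cdots\\
G&=1-t-t^2-2t^4-t^5-2t^6-2t^7-5t^8-4t^9-7t^{10}-7t^{11}-\cdots
\end{align*}
The rows labelled by a reference contain the conjectural dimensions given
there. The row $F_k$ is the bound of \cite{DG} at level 2.

\begin{center}\footnotesize
\setlength{\tabcolsep}{3.2pt}
\begin{tabular}{|c|*{18}{c}|}
\hline
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
$d_k$&1&0&1&1&2&2&4&5&9&10&19&23&42&49&91&110&201&239\\
\cite{KT}&1&0&1&1&2&2&4&5&9&10&19&23&42&49&91&110&&\\
$F_k$&1&1&2&3&5&8&13&21&34&55&89&144&233&377&610&987&1597&2584\\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|c|*{12}{c}|}
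\hline
$k$&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$\wt d_k$&1&1&2&3&6&8&16&22&44&59&118&160\\
\cite{KT4}&1&1&2&3&6&8&16&22&44&59&118&162\\ \hline
$d_k^\alt$&1&1&2&4&7&13&24&44&81&150&277&513\\
\cite{XZ}&1&1&2&4&7&13&24&44&81&149&274&504\\ \hline
\end{tabular}
\end{center}

By Theorem \ref{theo_bound}, the value 162 cannot be the dimension of
$\wt\TC_{11}$. The tribonacci conjecture was checked in \cite{XZ} up to
weight 6. Weight 9 is the first in which it differs from our bound, and we
do not decide between the two.

\begin{thebibliography}{99}\small
\bibitem{Ber} S.~Berger, A.~Chandra, J.~Jain, D.~Xu, C.~Xu, J.~Zhao,
{\em Proof of Kaneko--Tsumura conjecture on triple $T$-values}, Int. J.
Number Theory 19 (2023).
\bibitem{Br} F.~Brown, {\em Mixed Tate motives over $\Z$}, Ann. of Math. 175
(2012), 949--976.
\bibitem{De} P.~Deligne, {\em Le groupe fondamental unipotent motivique de
$\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112
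(2010), 101--141.
\bibitem{DG} P.~Deligne, A.~B.~Goncharov, {\em Groupes fondamentaux
motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup. 38 (2005), 1--56.
\bibitem{Gl} C.~Glanois, {\em Motivic unipotent fundamental groupoid of
$\mathbb{G}_m\setminus\mu_N$ and Galois descents}, J. Number Theory 160
(2016), 334--384.
\bibitem{KT} M.~Kaneko, H.~Tsumura, {\em On multiple zeta values of level
two}, Tsukuba J. Math. 44 (2020); arXiv:1903.03747.
\bibitem{KT4} M.~Kaneko, H.~Tsumura, {\em Multiple $L$-values of level four,
poly-Euler numbers, and related zeta functions}, arXiv:2208.05146.
\bibitem{MM} R.~McLachlan, A.~Murua, {\em The Lie algebra of classical
mechanics}, J. Comput. Dyn. 6 (2019).
\bibitem{Mur} T.~Murakami, {\em On Hoffman's $t$-values of maximal height
and generators of multiple zeta values}, Math. Ann. 382 (2022).
\bibitem{Ot} E.~Otsuka, {\em Motivic interpretations for iterated integrals
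on some specific algebraic curves}, arXiv:2404.01678.
\bibitem{Rac} G.~Racinet, {\em Torseurs associ\'es \`a certaines relations
alg\'ebriques entre polyz\^etas aux racines de l'unit\'e}, arXiv preprint,
December 2000.
\bibitem{Reu} C.~Reutenauer, {\em Free Lie algebras}, Oxford University
Press, 1993.
\bibitem{Ter} T.~Terasoma, {\em Mixed Tate motives and multiple zeta
values}, Invent. Math. 149 (2002), 339--369.
\bibitem{XZ} C.~Xu, J.~Zhao, {\em Alternating multiple $T$-values: weighted
sums, duality, and dimension conjecture}, arXiv:2009.10774.
\bibitem{XZ2} C.~Xu, J.~Zhao, {\em Unramified motivic multiple mixed values
via Galois descent: classification and infinite families},
arXiv:2607.23455.
\bibitem{XZ3} C.~Xu, J.~Zhao, {\em Motivic alternating multiple mixed values
via Galois descent: unramified families and a classification conjecture},
arXiv:2609.09917.
\end{thebibliography}

\end{document}
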